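\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\|#1\right\|_S}

\title{A Short Proof of Rational Growth for Higher-dimensional Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $A\in GL(N,\Z)$ has no eigenvalue of modulus one. We give a short
proof that $G=\Z^N\rtimes_A\Z$ has rational growth series in its standard
generators. This contains Bregman's theorem, which assumes distinct eigenvalues
and obtains rational growth for a finite index subgroup of $G$. We also give a
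brief proof of his companion result: one eigenvalue off the unit circle prevents
$G$ from being almost convex in any generating set.
\end{abstract}

\maketitle

\section{Introduction}

A finite symmetric generating set $S$ of a group $G$ determines a word norm
$\norm{\cdot}$ and a word metric $d_S$. Rational growth and almost convexity are
two ways of asking whether the balls of this metric are built according to
finitely many rules. Bregman \cite{Br} studied both for fundamental groups of
torus bundles over the circle. The purpose of this paper is to simplify his
proofs.

\subsection{Rational Growth and Almost Convexity}
Write $\beta(n)$ for the ball of radius $n$ about the identity. The pair $(G,S)$
has \emph{rational growth} when
\[
P_{G,S}(z)=\sum_{n\ge0}\#\beta(n)\,z^n=\frac1{1-z}\sum_{g\in G}z^{\norm g}
\]
is a rational function. It is \emph{almost convex} \cite{Ca87} when, for each
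$r$, any two elements of equal norm $n$ at distance at most $r$ are joined inside
$\beta(n)$ by a path whose length is bounded in terms of $r$ alone.

For $A\in GL(N,\Z)$, let $G=\Z^N\rtimes_A\Z$. Thus $G$ is generated by the
standard basis $e_1,\dots,e_N$ of $\Z^N$ and an element $t$ with $txt^{-1}=Ax$
for all $x\in\Z^N$. The main theorem is the following.

\begin{thm}\label{main1}
If $A\in GL(N,\Z)$ has no eigenvalue on the unit circle, then
$G=\Z^N\rtimes_A\Z$ has rational growth with respect to
$S=\{\pm e_1,\dots,\pm e_N,t^{\pm1}\}$.
\end{thm}

Bregman's Theorem 1.1 assumes in addition that $A\in SL(N,\Z)$ has distinct
eigenvalues, and concludes that some finite index subgroup of $G$ has rational
growth for some generating set. By Theorem \ref{main1}, that subgroup can be
taken to be $G$ itself. We also reprove his Theorem 1.2, by an argument
independent of the first.

\begin{thm}\label{main2}
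If $A\in GL(N,\Z)$ has an eigenvalue off the unit circle, then
$G=\Z^N\rtimes_A\Z$ is not almost convex for any finite generating set.
\end{thm}

\subsection{Background}
Growth is rational in every generating set for virtually abelian groups
\cite{Be} and for hyperbolic groups \cite{Ca84}, but in general rationality
depends on the generators \cite{St}. For $N=2$, the groups of Theorem
\ref{main1} are lattices in \textbf{Sol} geometry. Following Grayson's thesis
\cite{Gr}, Parry \cite{Pa} computed rational growth series for a family with even
trace, and Choi, Ho and Pengitore \cite{CHP} later treated a family with odd
trace. Putman \cite{Pu} proved that every \textbf{Sol} lattice has a finite index
subgroup of rational growth, and asked about higher dimensions. Bregman extended
Putman's method to all $N$.

Bregman's proof passes to a subgroup for which $A$ is in block rational canonical
form and each irreducible factor of its characteristic polynomial has a dominant
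coefficient. It then simulates polynomial division by automata. Finally, a
four-stage modification of words verifies Putman's version of the
falsification-by-fellow-traveler property of Neumann and Shapiro \cite{NS}.

We keep Grayson's length formula (Lemma \ref{length}), Putman's encoding of group
elements by weighted words, and Putman's plan of selecting one lightest word for
each element. The rest changes in two ways.
\begin{itemize}
\item Digits are vectors in $\Z^N$, and all bounds come from the splitting of
$\R^N$ into expanding and contracting subspaces. This removes the subgroup, the
canonical form and the polynomials.
\item No fellow-traveling word is constructed. A single splice shows that a
lightest word is never much heavier than a competitor on any prefix (Lemma
\ref{splice}). This one-sided bound is all that an automaton needs.
\end{itemize}
Both changes draw on ideas from the theory of numeration systems. The carry
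automaton is a matrix version of Frougny's \cite{Fr}. Frougny and Steiner
\cite[Proposition 3.5 and Theorem 3.10]{FS} bound digits and exchange prefixes in
the same spirit to show that minimal weight expansions in a Pisot base form a
regular language. The only results we use without proof are the textbook closure
properties of regular languages.

For $N=2$, Theorem \ref{main2} is the theorem of Cannon, Floyd, Grayson and
Thurston \cite{CFGT}; see \cite{MS,Wa} for related groups. Our proof uses their
test elements and their comparison of the two halves of a path, as Bregman's
does. The only change is that two eigenvectors replace his Lie groups and Jordan
forms.

\subsection{Outline}
\textbf{Part I} proves Theorem \ref{main1}. Sections \ref{bundles} and
\ref{regular} fix notation, Section \ref{language} defines the encoding, and
Section \ref{proof1} extracts a regular language of normal forms.
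\textbf{Part II}, which consists of Sections \ref{AC} and \ref{proof2}, proves
Theorem \ref{main2}.

\bigskip
\begin{center}\Large\textbf{Part I: Rational Growth}\end{center}

\section{Torus bundle groups}\label{bundles}

Each $g\in G$ is uniquely $vt^h$ with $v\in\Z^N$ and $h\in\Z$. We call $h$ the
\emph{height} of $g$. Bars $|\cdot|$ denote the $\ell^1$-norm on $\R^N$ and the
associated operator norm, and intervals are intervals of integers.

Throughout Part I, $A$ and $S$ are as in Theorem \ref{main1}. Then $\R^N$ is the
direct sum of two $A$-invariant subspaces, on which the eigenvalues of $A$ lie
respectively outside and inside the unit circle. The corresponding projections
$\Pi_+$ and $\Pi_-$ commute with $A$ and sum to the identity. Since $A^{-1}\Pi_+$
and $A\Pi_-$ have spectral radius less than one,
\begin{equation}\label{kappa}
\kappa=\sum_{n\ge0}\bigl(|A^{-n}\Pi_+|+|A^{n}\Pi_-|\bigr)<\infty .
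\end{equation}

\section{Weights and Regular Languages}\label{regular}

A set of words over a finite alphabet is \emph{regular} if a finite automaton
accepts it. Regular languages are closed under intersection, complement, and
images under homomorphisms of free monoids \cite[\S3.2]{HU}.

Suppose that each letter $\sigma$ has a positive integer weight $\phi(\sigma)$,
and extend $\phi$ additively to words. If $M$ is regular, then
$\sum_{w\in M}z^{\phi(w)}$ is rational. Indeed, take a deterministic automaton
for $M$, and let $T(z)$ be the matrix whose $(a,b)$ entry is the sum of
$z^{\phi(\sigma)}$ over the letters $\sigma$ leading from state $a$ to state $b$.
The series is a sum of entries of $(I-T(z))^{-1}$.

\section{The Language}\label{language}

\subsection{Expansions}
Inversion preserves norms and negates heights, so we only encode elements of
nonnegative height. A \emph{letter} is a pair $(x,c)$, consisting of a
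\emph{digit} $x\in\Z^N$ and a \emph{mark} $c\in\{0,1,2\}$. Its weight is
$\phi(x,c)=|x|+c$. The letter $(0,0)$ is the \emph{blank}.

\begin{definition}
Let $g=vt^h$ with $h\ge0$. An \textbf{expansion} of $g$ with \textbf{window}
$[p,q]\supseteq[0,h]$ is a sequence of letters $w_i=(x_i,c_i)$, $i\in\Z$, which is
blank outside $[p,q]$, has mark $1$ on $[0,h]$ and mark $2$ on the rest of
$[p,q]$, and satisfies $\sum_iA^ix_i=v$. Its weight is
\[
\phi(w)=\sum_i\phi(w_i)=\sum_i|x_i|+2(q-p)-h+1 .
\]
An expansion of $g$ is \textbf{minimal} if no expansion of $g$ has smaller weight.
\end{definition}

\begin{lemma}\label{length}
The minimal expansions of $g$ have weight $\norm g+1$.
\end{lemma}

\begin{proof}
Given an expansion $w$, spell each digit $x_i$ with $|x_i|$ generators $\pm e_k$.
Then
\begin{equation}\label{word}
t^{p}\,x_p\,t\,x_{p+1}\,t\cdots t\,x_q\,t^{h-q}
\end{equation}
is a word of length $\phi(w)-1$ representing $g$.

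Conversely, take any word in $S$ representing $g$. The heights of its prefixes
fill an interval $[p,q]\supseteq[0,h]$. Let $x_i$ be the sum of the generators
$\pm e_k$ read at height $i$. These data define an expansion $w$ of $g$. The word
contains at least $\sum|x_i|$ generators $\pm e_k$. It also contains at least
$2(q-p)-h$ generators $t^{\pm1}$, because a walk from $0$ to $h$ covering $[p,q]$
crosses each edge of $[0,h]$ at least once and each other edge of $[p,q]$ at
least twice. So its length is at least $\phi(w)-1$.
\end{proof}

\subsection{Bounding digits and carries}

\begin{lemma}\label{digits}
There is a constant $B$ such that every digit $x$ of every minimal expansion
satisfies $|x|\le B$.
\end{lemma}

\begin{proof}
For a minimal expansion the word \eqref{word} is geodesic, hence so are its
subwords, and each digit satisfies $\norm x=|x|$. It therefore suffices to prove
that $\norm x\le|x|/2+O(1)$ for all $x\in\Z^N$.

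By \eqref{kappa}, we can fix $m\geq 0$ with $|A^{-m}\Pi_+|+|A^m\Pi_-|\le1/2$. Round
the coordinates of $A^{-m}\Pi_+x$ and $A^m\Pi_-x$ toward zero to obtain
$y_+,y_-\in\Z^N$. Then $|y_+|+|y_-|\le|x|/2$, and the integer vector
$r=x-A^my_+-A^{-m}y_-$ satisfies $|r|\le N(|A^m|+|A^{-m}|)$. In $G$ we have
$x=(t^my_+t^{-m})(t^{-m}y_-t^m)\,r$, so $\norm x\le|x|/2+4m+|r|$.
\end{proof}

Call an expansion \emph{bounded} if all its digits have norm at most $B$. If $u$
and $w$ are bounded expansions with digits $x_i$ and $y_i$ respectively, their
\emph{carries} are the integer vectors
\[
r_j=\sum_{i<j}A^{i-j}(y_i-x_i),\qquad\text{which satisfy}\qquad
r_{j+1}=A^{-1}(r_j+y_j-x_j).
\]

\begin{lemma}\label{carries}
If $u$ and $w$ are bounded expansions of the same element, then
$|r_j|\le2B\kappa$ for all $j$.
\end{lemma}

\begin{proof}
Since $\sum_iA^i(y_i-x_i)=0$, we also have $r_j=-\sum_{i\ge j}A^{i-j}(y_i-x_i)$.
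Apply $\Pi_+$ to the defining sum and $\Pi_-$ to this one, and use \eqref{kappa}.
\end{proof}

\section{Splicing and the proof of the main theorem}\label{proof1}

Put $K=2B\kappa+2$, and let $\phi_j(w)=\sum_{i<j}\phi(w_i)$ be the weight of the
part of $w$ before position $j$. The key step is the next lemma.

\begin{lemma}\label{splice}
If $u$ is a minimal expansion and $w$ is a bounded expansion of the same element,
then $\phi_j(u)\le\phi_j(w)+K$ for all $j$.
\end{lemma}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Sigma$ be the finite set of letters $(x,c)$ with $|x|\le B$ and
$c\in\{1,2\}$. Let $\Sigma_0$ be $\Sigma$ together with the blank, and order
$\Sigma_0$ arbitrarily. Two distinct bounded expansions have a first position at
which they differ, so they can be compared lexicographically. An element of
nonnegative height has finitely many minimal expansions, all bounded by Lemma
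\ref{digits}. Call the lexicographically first one its \emph{normal form}.

\medskip\noindent\textbf{Step 1: Characterizing normal forms.}
For bounded expansions $u,w$ of the same element, put
$\delta_j=\phi_j(w)-\phi_j(u)$. This is $0$ for $j\ll0$ and $\phi(w)-\phi(u)$ for
$j\gg0$. Say that $u$ \emph{beats} $w$ if one of the following holds:
\begin{enumerate}[(a)]
\item $|\delta_j|>K$ for some $j$, and $\delta_j>0$ for the first such $j$;
\item $|\delta_j|\le K$ for all $j$, and either $\phi(u)<\phi(w)$, or
$\phi(u)=\phi(w)$ and $u$ strictly precedes $w$ lexicographically.
\end{enumerate}
No expansion beats itself, and no two expansions beat each other. If $u$ is the
normal form, then $\delta_j\ge-K$ for all $j$ by Lemma \ref{splice}, so $u$ beats
every other bounded expansion $w$ of the same element. Hence \emph{a bounded
expansion is a normal form if and only if nothing beats it.}

\medskip\noindent\textbf{Step 2: Beating is regular.}
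Let $R$ be the set of words $(u_i,w_i)_{a\le i\le b}$ over
$\Sigma_0\times\Sigma_0$ such that $u$ beats $w$ and $[a,b]$ contains both
windows. A finite automaton recognizes $R$ by doing four things as it reads from
left to right.
\begin{enumerate}[(1)]
\item It checks that both strings of marks lie in $0^*2^*11^*2^*0^*$, with their
$1$s in the same places. Number the positions so that the first $1$ is at $0$,
and extend by blanks. The two tracks are then bounded expansions $u,w$ of
elements of equal height.
\item It updates the carry by $r\mapsto A^{-1}(r+y-x)$, starting from $0$, where
$x,y$ are the digits being read. It rejects if $|r|$ ever exceeds $2B\kappa$ or
if the last carry is nonzero. The last carry vanishes exactly when $u$ and $w$
expand the same element, and in that case Lemma \ref{carries} shows that no
rejection occurs.
\item It stores the integer $\delta_j$ as long as $|\delta_j|\le K$. The first
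time this fails, it records the sign of $\delta_j$ and stops counting.
\item It records which track is smaller at the first position where they differ.
\end{enumerate}
Each task needs only finitely many states, and the final state determines whether
$u$ beats $w$.

\medskip\noindent\textbf{Step 3: Counting.}
Restriction to the window identifies the bounded expansions with the regular
language $L\subset\Sigma^*$ of words whose marks lie in $2^*11^*2^*$. Let
$\theta\colon(\Sigma_0\times\Sigma_0)^*\to\Sigma^*$ be the homomorphism that keeps
the second track and erases its blanks. By Step 1, the normal forms make up the
language $M=L\setminus\theta(R)$, which is regular by Step 2. So is the
sublanguage $M_0$ of words with exactly one mark $1$, which represents the
elements of height $0$. Inversion exchanges positive and negative heights, so
Lemma \ref{length} gives
\[
z\sum_{g\in G}z^{\norm g}=2\sum_{w\in M}z^{\phi(w)}-\sum_{w\in M_0}z^{\phi(w)} .
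\]
All letters of $\Sigma$ have positive weight, so the right side is rational by
Section \ref{regular}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{splice}]
Let the element be $vt^h$. Let $u$ have digits $x_i$ and window $[p,q]$, and let
$w$ have digits $y_i$ and window $[p',q']$. If $j\le p$, then $\phi_j(u)=0$. If
$j>q'$, then $\phi_j(u)\le\phi(u)\le\phi(w)=\phi_j(w)$. So assume $p<j\le q'$.

Let $u'$ agree with $w$ before position $j$ and with $u$ after position $j$. At
position $j$, give it the digit $x_j-r_j$, with mark $1$ if $j\in[0,h]$ and mark
$2$ otherwise. Because $p<j\le q'$, the nonblank letters of $u'$ occupy exactly
the interval $[\min(p',j),\max(q,j)]$, which contains $[0,h]$. Also
\[
\sum_{i<j}A^iy_i-A^jr_j+\sum_{i\ge j}A^ix_i=\sum_iA^ix_i=v .
\]
Thus $u'$ is an expansion of $vt^h$, though possibly not a bounded one. Lemma
\ref{carries} gives $\phi(u'_j)\le\phi(u_j)+K$. Since $u$ is minimal among all
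expansions,
\[
\phi(u)\le\phi(u')\le\phi_j(w)+K+\bigl(\phi(u)-\phi_j(u)\bigr). \qedhere
\]
\end{proof}

\bigskip
\begin{center}\Large\textbf{Part II: Almost Convexity}\end{center}

\section{Almost Convexity}\label{AC}

If $(G,S)$ is almost convex, then there is a function $D$ such that any
$g,g'\in\beta(n)$ with $d_S(g,g')\le r$ are joined in $\beta(n)$ by a path of
length at most $D(r)$. To see this, suppose $\norm g\ge\norm{g'}$, and move $g$
along a geodesic toward the identity until the norms agree. This takes at most
$r$ steps and ends within $2r$ of $g'$, so the definition applies.

\section{Eigenvectors and the proof of the second theorem}\label{proof2}

Let $A$ be as in Theorem \ref{main2}, and let $S$ be any finite symmetric
generating set of $G$. Since $|\det A|=1$, there are eigenvalues with
$|\lambda_+|>1>|\lambda_-|$. Choose nonzero linear forms $f_\pm\colon\C^N\to\C$
with $f_\pm\circ A=\lambda_\pm f_\pm$. Let $s\in S$ have the largest height
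$m\ge1$, and put $\rho_\pm=|\lambda_\pm|^{\pm m}>1$.

\begin{lemma}\label{tent}
There is a constant $C$ such that every $v\in\Z^N$ with $\norm v\le n$ satisfies
$|f_\epsilon(v)|\le C(n+\rho_\epsilon^{n/4})$ for at least one sign $\epsilon$.
\end{lemma}

\begin{proof}
Write $v=s_1\cdots s_\ell$ with $s_i\in S$ and $\ell\le n$. Let $h_i$ be the
height of $s_1\cdots s_i$, so that $h_0=h_\ell=0$ and $|h_{i+1}-h_i|\le m$. If
$v_i$ is the $\Z^N$-component of $s_{i+1}$, then $v=\sum_{i<\ell}A^{h_i}v_i$.
Hence $|f_\epsilon(v)|$ is at most a constant times
$\sum_{i<\ell}\rho_\epsilon^{\epsilon h_i/m}$.

Choose $\epsilon$ so that $I=\{i:\epsilon h_i>0\}$ has $p\le n/2$ elements. The
$r$th element $i$ of $I$ lies within $\min(r,p+1-r)$ of an index outside $I$, so
$\epsilon h_i/m\le\min(r,p+1-r)$. Each index outside $I$ contributes at most $1$.
The sum is therefore at most
$n+2\sum_{1\le r\le(p+1)/2}\rho_\epsilon^{\,r}=n+O(\rho_\epsilon^{n/4})$.
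\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $(G,S)$ is almost convex. As $\Z^N$ is not a union of two proper
subgroups, some $x\in\Z^N$ has $f_+(x)\ne0$ and $f_-(x)\neq0$. Put
$g_k=A^{km}x+A^{-km}x$. Fix $j\ge1$. For $k\ge j$, the elements
\[
g_ks^{j}=s^{-k}xs^{2k}xs^{j-k}\qquad\text{and}\qquad
g_ks^{-j}=s^{k}xs^{-2k}xs^{k-j}
\]
lie in $\beta(4k-j+2\norm x)$, at distance at most $2j$. Join them inside this
ball by a path of length at most $D(2j)$. Its height passes from $jm$ to $-jm$, so
it has a vertex $v_kt^h$ with $v_k\in\Z^N$ and $|h|\le m$. Setting
$c=2\norm x+m\norm t$, we get
\[
\norm{v_k}\le4k-j+c\qquad\text{and}\qquad d_S(g_k,v_k)\le j+D(2j)+m\norm t .
\]
By the second bound, $v_k-g_k$ takes only finitely many values as $k$ varies.
Hence $|f_\pm(v_k)|/\rho_\pm^k\to|f_\pm(x)|$ as $k\to\infty$. Apply Lemma
\ref{tent} to $v_k$ with $n=4k-j+c$. Some sign $\epsilon$ occurs for infinitely
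many $k$. Dividing by $\rho_\epsilon^k$ and passing to the limit along these $k$
gives
\[
|f_\epsilon(x)|\le C\rho_\epsilon^{(c-j)/4}.
\]
Since $x$, $c$ and $C$ do not depend on $j$, this is false for both signs once $j$
is large.
\end{proof}

\end{document}
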